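# Multi-Objective Power System Redispatch with Cube-Root Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Redispatch assigns one of $k$ output levels to each of $n$ ramp-limited resources at each of $T$ timepoints. The goal is to meet demand and respect $L$ line limits at low production and switching cost. Lee et al. recently formulated this task as a Quadratic Unconstrained Binary Optimization (QUBO) problem, without a guarantee on solution quality. We determine how well it can be approximated in polynomial time under DC power flow, measuring imbalance, overload and excess cost per timepoint in units of a single resource. For fixed $k$, our deterministic algorithm has error $O(n^{1/3}\log^{2/3}(nL))$ for every horizon, network and cost table. In the worst case, rounding by whole trajectories has error $\Omega(\sqrt n)$, and exact minimizers of the QUBO have error $\Omega(n)$. The exponent $1/3$ is optimal for classical algorithms unless P = NP, and for quantum algorithms unless NP ⊆ BQP. For equally spaced levels and convex costs, a second algorithm has polylogarithmic error and no loss in weighted cost.

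## I. Introduction

As volatile generation grows, grid operators have to reschedule their controllable resources more often. A schedule must follow demand, keep lines within their ratings and limit costs, while each resource can change its output only gradually. With discrete output levels, finding the best schedule is NP-hard.

Lee et al. [1] approach this problem with quantum annealing. They encode the line limits by a normalized unbalanced penalty, and maintain the ramp limits inside an $\alpha$-expansion algorithm. Their evaluation is empirical. It leaves open how close any efficient method, classical or quantum, can be guaranteed to come to a feasible schedule of optimal cost.

### A. Guarantees for Redispatch

We call the largest output range of a resource one *unit* of power, and define units of cost in the same way. A schedule has error $D$ if it misses each target and limit by at most $D$ units, and each cost budget by at most $D$ units per timepoint. Error $n$ is trivial to achieve. The following table compares worst-case errors for fixed $k$ and $L\ge2$.

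| Method | Error |
|---|---|
| Exact minimizer of the QUBO in [1] | $\Omega(n)$ (Proposition 1) |
| Shapley–Folkman rounding [4]–[8] | $O(\min\{n,TL\})$ |
| Independent sampling [11] | $O(\sqrt{n\log(TL)})$ |
| **Staggered splicing (Theorem 1)** | $O(n^{1/3}\log^{2/3}(nL))$ |
| Any polynomial-time method, unless P = NP | at least $n^{1/3-\eta}$ for every $\eta>0$ (Theorem 3) |

Our contributions are the following:

- We give a rounding algorithm that cuts the trajectories of different resources at different times and splices the pieces. It never violates a ramp limit, and its error does not depend on the horizon.
- For equally spaced levels and convex costs, we reduce the error to a polylogarithm while preserving any given weighted sum of the two costs.
- We show that no choice of weights prevents the penalty of [1] from producing linear error.
- We prove that the exponent $1/3$ is optimal, and that choosing whole trajectories from a relaxed solution cannot beat $\sqrt n$.

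All results are theoretical, and we report no experiments.

## II. Related Work

The method of [1] builds on unbalanced penalization [2] and on a quantum version of $\alpha$-expansion [3].

In the area of provable rounding, the standard tool is the Shapley–Folkman lemma. Aubin and Ekeland [4] used it to bound duality gaps, and Bertsekas et al. [5] applied this idea to generator scheduling. Vujanic et al. [6], Dubois-Taine and d'Aspremont [7], and Maggiar and Candogan [8] gave constructive versions. Their bounds grow linearly with the number or rank of the coupling constraints. Redispatch has $T(L+1)$ of these, which exceeds $n$ in the instances of [1]. Regev et al. [9] proved a cost bound of this type for one period of a relax-and-round method, and Brody et al. [10] extended that method to transmission constraints. Alternatively, each resource can sample a trajectory independently [11], [12]. Spencer's method [13] improves the logarithm in the resulting bound, but not the power of $n$.

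Our tools come from discrepancy theory. Lovász, Spencer and Vesztergombi [14] introduced bit-by-bit rounding and related discrepancy to determinants. Matoušek [15] and Jiang and Reis [16] proved upper bounds in terms of determinants, also for unions of set systems. Lemma 3 below is a variant of these bounds. Its proof combines the projection of large rows used by Larsen [17] with the deterministic walk of Levy, Ramadas and Rothvoss [18]. Lemma 1 is a form of the classical spanning-tree expansion of electrical currents (see [19]).

Theorem 2 uses discrete midpoint convexity [20]. Theorem 3 adapts the Hadamard amplification of Charikar, Newman and Nikolov [21]. Staggering the cuts is reminiscent of the shifting technique [22]. To our knowledge, the cube-root guarantee, its matching lower bound and the polylogarithmic dependence on the horizon in Theorem 2 are new.

## III. Background

### A. Notation

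We write $[k]=\{1,\dots,k\}$ and $\log=\log_2$. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices. A *dyadic interval* is a set $\{j2^i+1,\dots,(j+1)2^i\}$. Every subinterval of $[T]$ is a disjoint union of dyadic intervals, with at most two of each of the $\lfloor\log T\rfloor+1$ possible lengths.

A matrix is *minor-bounded* if every square submatrix has its determinant in $[-1,1]$. This property survives deleting or repeating columns, and scaling them by numbers in $[-1,1]$. A single row with entries in $[-1,1]$ is minor-bounded.

In running times for rounding, we count real arithmetic operations, square roots and exponentials at unit cost.

### B. Redispatch

We use the model of [1]. Resource $a\in[n]$ has $k\ge2$ output levels $p_{a,1}<\dots<p_{a,k}$. Running it in state $i$ at timepoint $t$ costs $c_{t,a,i}$. A configuration $\boldsymbol Z\in[k]^{T\times n}$ is *valid* if $|Z_{t,a}-Z_{t-1,a}|\le1$ for all $t$ and $a$, where we set $Z_{0,a}=Z_{1,a}$. Its total power, line flows, production cost and switching cost at timepoint $t$ are

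$$
\begin{aligned}
P_t&=\sum_a p_{a,Z_{t,a}}, & F_{t,l}&=\sum_a S_{a,l}\,p_{a,Z_{t,a}},\\
C_t&=\sum_a c_{t,a,Z_{t,a}}, & W_t&=\gamma\sum_a\bigl|p_{a,Z_{t,a}}-p_{a,Z_{t-1,a}}\bigr|,
\end{aligned}\tag{1}
$$

where $\gamma\ge0$. The total costs are $C=\sum_tC_t$ and $W=\sum_tW_t$.

We are given targets $\tau_t$ and line limits $M^-_{t,l}\le M^+_{t,l}$, which absorb the flows caused by loads and static generation. The one-sided limits of [1] correspond to $M^-_{t,l}=-\infty$.

Lee et al. estimate the sensitivity matrix $\boldsymbol S$ by regression. We take it from the DC power flow model of a connected network with positive susceptances. Thus $S_{a,l}$ is the flow on line $l$ when one MW enters at the bus of resource $a$ and leaves at a reference bus. We need one fact about this matrix, which is proved in Appendix A.

**Lemma 1.** *The matrix $\boldsymbol S^\intercal$ is minor-bounded. In particular, $|S_{a,l}|\le1$.*

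If a fitted matrix differs from the DC matrix by at most $\xi$ per entry, our bounds on the flows grow by at most $\xi n$ units.

## IV. Problem Formulation

### A. Objectives and Soft Constraints

We treat the two costs through budgets $B_C$ and $B_W$. Varying them covers every Pareto-optimal configuration without overloads. The units of power and production cost are

$$
R=\max_a\,(p_{a,k}-p_{a,1}),\qquad R_C=\max_{t,a,i,i'}|c_{t,a,i}-c_{t,a,i'}|.
$$

The *error* of a valid configuration is the least $D\ge0$ such that, for all $t$ and $l$,

$$
\begin{aligned}
&|P_t-\tau_t|\le DR, && M^-_{t,l}-DR\le F_{t,l}\le M^+_{t,l}+DR,\\
&C\le B_C+DTR_C, && W\le B_W+DT\gamma R.
\end{aligned}\tag{2}
$$

An instance is *feasible* if some valid configuration has error zero.

### B. Hard Constraints

To express the ramp limits linearly, let $f_{t,a}(i,i')\ge0$ be the probability that resource $a$ is in state $i$ at $t-1$ and in state $i'$ at $t$. This variable exists only for $|i-i'|\le1$, and only for $i=i'$ when $t=1$. We require

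$$
\sum_{i,i'}f_{t,a}(i,i')=1,\qquad \sum_i f_{t,a}(i,i')=\sum_{i''}f_{t+1,a}(i',i'')\quad(t<T).\tag{3}
$$

We call such an $f$ a *fractional configuration*. For each resource, it is a unit flow through a layered graph whose paths are the valid trajectories.

### C. Final Problem Formulation

The expected values of the quantities in (1) are linear in $f$. We denote them by $\bar P_t$, $\bar F_{t,l}$, $\bar C_t$ and $\bar W_t$. The *relaxation* asks for a fractional configuration whose expected values satisfy (2) with $D=0$. This is a linear program with $O(nTk)$ variables, and it has a solution whenever the instance is feasible. It remains to turn that solution into a valid configuration.

## V. Decomposing the Problem via Staggered Splicing

If each resource commits to one whole trajectory, then $n$ decisions must serve the entire horizon. We create more decisions by cutting the trajectories into pieces of length $\ell$. The pieces can be chosen with error about $\sqrt\ell$. Each cut needs a short repair, but staggering the cuts leaves only about $kn/\ell$ resources under repair at any time. Balancing these two terms gives the cube root.

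### A. Choosing Among Options

The network enters through the following lemma. It says that a few rows of a minor-bounded matrix approximately span all the others, however many there are.

**Lemma 2.** *Let a minor-bounded matrix have $N$ columns, and let $\kappa>1$. We can efficiently select at most $N/\kappa$ rows such that every row has squared distance at most $e\kappa$ from their span.*

Now let $J$ be a finite set of *options*, partitioned into *groups*. Let $\boldsymbol x\in\mathbb R^J_{\ge0}$ sum to one on each group. Suppose we have a family of minor-bounded matrices with column set $J$, which we call *sheets*. The *support* of a sheet is its set of nonzero columns.

**Lemma 3.** *Suppose each option lies in the support of at most $q$ sheets. Let each row of $\boldsymbol A\in\mathbb R^{m\times J}$ be a sum of at most $r$ rows, taken from distinct sheets with pairwise disjoint supports. Then a deterministic polynomial-time algorithm finds $\boldsymbol x'\in\{0,1\}^J$, with exactly one option from each group, such that*

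$$
\|\boldsymbol A(\boldsymbol x'-\boldsymbol x)\|_\infty\le19\sqrt{qr\log|J|\,\ln(2m)}+14.
$$

Lemmas 2 and 3 are proved in Appendices A and B.

### B. Cutting and Repairing

Fix $\ell\in[kn]$ and give resource $a$ the offset $o_a=a\bmod\ell$. Its *segments* are the nonempty sets

$$
I_{a,w}=\{t\in[T]:(w-1)\ell+o_a<t\le w\ell+o_a\},\qquad w=0,1,\dots
$$

A *piece* for $I_{a,w}$ is a valid sequence of states on this segment and the timepoint before it. On these layers, $f$ is a unit flow with at most $3k\ell$ arcs. Path decomposition therefore gives a distribution on at most $3k\ell$ pieces that has the same transition probabilities as $f$.

**Algorithm 1: Staggered Splicing.**
*Input:* a fractional configuration $f$ and a length $\ell$. *Output:* a valid configuration $\boldsymbol Z$.

1. Decompose $f$ into pieces on every segment.
2. For each $w$, choose one piece for every nonempty $I_{a,w}$ by Lemma 3, using the sheets defined in the proof below.
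3. Let $Y_{t,a}$ be the state at $t$ of the piece chosen for the segment of $a$ that contains $t$.
4. Set $Z_{1,a}=Y_{1,a}$. For $t\ge2$, let $Z_{t,a}$ be the integer closest to $Y_{t,a}$ within distance one of $Z_{t-1,a}$.

**Theorem 1.** *Let $\Lambda=\log(kn(L+3))$. For every fractional configuration $f$, Algorithm 1 runs in polynomial time and returns a valid configuration such that, for all $t$ and $l$,*

$$
|P_t-\bar P_t|\le DR,\quad |F_{t,l}-\bar F_{t,l}|\le DR,\quad |C_t-\bar C_t|\le DR_C,\quad |W_t-\bar W_t|\le D\gamma R,
$$

*where*

$$
D=128\Lambda\sqrt\ell+(k-1)\lceil n/\ell\rceil+28.\tag{4}
$$

*For $\ell=\lceil(kn/\Lambda)^{2/3}\rceil$, these inequalities hold with $D=O\bigl((kn)^{1/3}\Lambda^{2/3}+k\bigr)$. In particular, on every feasible instance we can compute a valid configuration with at most this error.*

*Proof.* We bound the errors from choosing and from repairing separately.

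*Choosing.* Fix $w$. The options are the pieces, the groups are the resources with nonempty $I_{a,w}$, and $\boldsymbol x$ holds the probabilities from step 1. All these segments lie in the open interval $((w-1)\ell,(w+1)\ell)$.

For each timepoint $t$ in this interval we define four sheets. Consider a piece of resource $a$ with $t\in I_{a,w}$ that passes from state $i$ at $t-1$ to state $i'$ at $t$. Its columns in the four sheets are

$$
\frac{p_{a,i'}-p_{a,1}}{R},\qquad
\Bigl(S_{a,l}\,\frac{p_{a,i'}-p_{a,1}}{R}\Bigr)_{l\in[L]},\qquad
\frac{c_{t,a,i'}-\min_jc_{t,a,j}}{R_C},\qquad
\frac{|p_{a,i'}-p_{a,i}|}{R}.
$$

The other pieces have zero columns, and the third sheet is zero if $R_C=0$. The second sheet is minor-bounded by Lemma 1. The others are single rows with entries in $[0,1]$.

Let $\boldsymbol A$ be the stack of all these sheets. Lemma 3 applies with

$$
q=4\ell,\qquad r=1,\qquad |J|\le3k\ell n,\qquad m\le2\ell(L+3).
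$$

Since $\ell\le kn$, both $|J|$ and $2m$ are at most $2^{2\Lambda}$. Hence $\|\boldsymbol A(\boldsymbol x'-\boldsymbol x)\|_\infty\le64\Lambda\sqrt\ell+14$.

The constants subtracted in the sheets cancel, because $\boldsymbol x$ and $\boldsymbol x'$ both sum to one on each group. Each timepoint is covered by at most two values of $w$, and by exactly one segment of each resource. The chosen pieces therefore reproduce every expected value to within $128\Lambda\sqrt\ell+28$ units.

*Repairing.* Step 4 yields a valid configuration by construction. Within a segment, $Y$ moves by at most one state per timepoint. So once $Z$ agrees with $Y$, it agrees until the segment ends. In particular, they agree throughout the first segment.

Consider a later segment that starts at $s$, and drop the index $a$. Suppose that $Z_t\ne Y_t$ for $t=s,\dots,s+j$. By symmetry, assume $Z_s<Y_s$. Then $Z_s=Z_{s-1}+1\ge2$. If $Z_t<Y_t$, then $Y_{t+1}\ge Z_t$, so a disagreement at $t+1$ forces $Z_{t+1}=Z_t+1<Y_{t+1}$. It follows that $2+j\le Z_{s+j}\le k-1$, that is, $j\le k-3$.

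Thus, for all $t\ge s+k-1$ in the segment, both $Z_{t-1}$ and $Z_t$ agree with the chosen piece. The contribution of resource $a$ to (1) can then differ from that of its piece only if

$$
a\equiv t-1-j\pmod\ell\quad\text{for some } j\in\{0,\dots,k-2\}.
$$

At most $(k-1)\lceil n/\ell\rceil$ resources satisfy this, and each changes each quantity by at most one unit. This proves (4).

For the stated $\ell$, expression (4) is $O((kn)^{1/3}\Lambda^{2/3}+k+\Lambda)$. If $\Lambda\le kn$, the last term is absorbed by the first. Otherwise the trivial bound $D\le n$ suffices. Applying the algorithm to a solution of the relaxation gives the final claim. ∎

Theorem 1 also controls the third objective of [1], the number of overloaded lines. A line can be overloaded at $t$ only if $\bar F_{t,l}$ comes within $DR$ of a limit or exceeds it. If we solve the relaxation with the limits tightened by $DR$, the output exceeds no limit at all.

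## VI. Preserving Multi-Objective Weights

Algorithm 1 may exceed the cost budgets slightly. Section VII shows that this is necessary in general for beating $\sqrt n$. With more structure, we can preserve a weighted sum of the costs and obtain a much smaller error.

**Theorem 2.** *Suppose that $p_{a,i}=p_{a,1}+(i-1)\Delta_a$ and that $c_{t,a,i}$ is convex in $i$. Let $\Delta=\max_a\Delta_a$. Given a fractional configuration and weights $\mu_C,\mu_W\ge0$, we can deterministically compute in polynomial time a valid configuration with*

$$
\mu_CC+\mu_WW\le\mu_C\bar C+\mu_W\bar W,
$$

*such that, for all $t$ and $l$,*

$$
|P_t-\bar P_t|\le D\Delta,\quad |F_{t,l}-\bar F_{t,l}|\le D\Delta,\quad C\le\bar C+DTR_C,\quad W\le\bar W+DT\gamma\Delta,
$$

*where $D=O\bigl(\log(2T)\log(nT(L+3))\bigr)$.*

*Proof.* Extend (1) to real matrices $\boldsymbol z\in[1,k]^{T\times n}$ by interpolating levels and costs linearly. Call $\boldsymbol z$ valid if all differences $z_{t,a}-z_{t-1,a}$ lie in $[-1,1]$. Power and flows are affine in $\boldsymbol z$. The costs $C$ and $W$ are sums of convex functions of single entries and single differences, and these functions are affine between consecutive integers.

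The matrix $\bar{\boldsymbol z}$ of expected states is valid and has power $\bar P_t$ and flows $\bar F_{t,l}$. By Jensen's inequality, its costs are at most $\bar C$ and $\bar W$.

*Moving to a grid.* Let $b=\lceil\log n\rceil$. For a single uniform $\theta\in[0,1)$, replace every entry by $2^{-b}\lfloor2^b\bar z_{t,a}+\theta\rfloor$. Each entry and each difference moves to a neighboring multiple of $2^{-b}$ and keeps its mean. So the result is valid, and both costs are preserved in expectation.

There are at most $nT+1$ outcomes, and we take one of least weighted cost. Since $n2^{-b}\le1$, this step adds at most one to $D$.

*Removing one bit.* For $i=b,\dots,1$, suppose that all entries of $\boldsymbol z$ are multiples of $2^{-i}$. Call an entry *odd* if it is an odd multiple. A *run* is a maximal interval of timepoints on which the entries of one resource are odd. Given a sign $\varepsilon_j$ for each run $j$, add $2^{-i}\varepsilon_j$ to all entries of that run. Every entry then becomes a multiple of $2^{-(i-1)}$.

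Differences within a run do not change. Any entry or difference that does change is an odd multiple of $2^{-i}$ and moves by $2^{-i}$. It therefore stays between the same two consecutive integers. So the new matrix is valid for every choice of signs, and the costs change by

$$
2^{-i}\sum_j\varepsilon_j\alpha_j\quad\text{and}\quad2^{-i}\sum_j\varepsilon_j\omega_j,
\qquad\text{where }|\alpha_j|\le TR_C,\quad|\omega_j|\le T\gamma\Delta.
$$

We choose the signs by Lemma 3. Each run is a group with options $\varepsilon=\pm1$, each of weight $1/2$. Decompose every run into dyadic intervals, and let $h=\lfloor\log T\rfloor+1$.

Each dyadic interval $I$ gets two sheets. If the decomposition of a run of resource $a$ uses $I$, its option $\varepsilon$ has the columns $\varepsilon\Delta_a/\Delta$ and $(\varepsilon S_{a,l}\Delta_a/\Delta)_l$ in these sheets. Otherwise its columns are zero. Two further one-row sheets hold $\varepsilon\alpha_j/(TR_C)$ and $\varepsilon\omega_j/(T\gamma\Delta)$, and are zero if the denominator vanishes. All sheets are minor-bounded, and each option lies in at most $q=4h+2$ supports.

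The change in $P_t$ or $F_{t,l}$ is given by a sum of at most $r=h$ rows, one for each dyadic interval containing $t$. These sheets have disjoint supports, since a run uses at most one such interval. We have $|J|\le2nT$ and $m=T(L+1)+2$, and $\boldsymbol A\boldsymbol x=0$ by symmetry. Lemma 3 thus gives signs that change every quantity by at most $2^{-i}D'$ on the scale of the theorem, where $D'=O(h\log(nT(L+3)))$.

Reversing all signs negates all changes. One of the two choices therefore does not increase the weighted cost, and we take it. After the last bit, $\boldsymbol z$ is integral and $D\le1+\sum_i2^{-i}D'\le1+D'$. ∎

If we minimize the weighted cost over the relaxation, the output costs no more than any configuration of error zero.

The experiments in [1] use linear costs and an off state followed by equally spaced levels. Theorem 2 covers this case once the on/off plan is fixed. Its proof respects integer bounds on the entries, and the cost of switching on or off is then a constant. With free on/off decisions, Theorem 1 applies.

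## VII. Worst-Case Instances

### A. The Normalized Unbalanced Penalty

We first show that solving the QUBO of [1] exactly does not yield a comparable guarantee. That QUBO is a weighted sum of $C$, $W$, the squared imbalance and a line penalty with weight $\mu_O$. If all lowest levels are zero, the penalty for a line with flow $F$ and limit $M$ is

$$
1-\frac{M-F}{M}+\frac{(M-F)^2}{2M^2}=\frac12+\frac{F^2}{2M^2}.
$$

**Proposition 1.** *For every $n$ divisible by four, there is a feasible instance with $T=1$ and $L=4$ on which, for all weights with $\mu_O>0$, every minimizer of this QUBO over valid configurations has error at least $(n-8)/14$.*

*Proof.* Attach two feeders to the reference bus, one with a single line and one with three lines in series. Place $n/2$ resources with levels $0$ and $1$ at the end of each. All resources have the same costs, and the budgets do not bind. Let $\tau=n/2$ and let every upper limit be $M=n/4+1/2$. Running $n/4$ resources on each feeder has error zero.

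For feeder outputs $F_1$ and $F_2$, the objective is $\mu_O(F_1^2+3F_2^2)/(2M^2)$ plus a function of $F_1+F_2$. Consider a minimizer with error $D$. If $F_1=n/2$, then $D\ge n/4-1/2$ and we are done.

Otherwise, either $F_2=0$ or moving one unit to the first feeder does not improve the objective. In both cases $F_1\ge3F_2-2$. Therefore

$$
n+2+4D\ \ge\ 4F_1\ \ge\ 3(F_1+F_2)-2\ \ge\ \tfrac32n-3D-2,
$$

which gives the claim. ∎

### B. Limits for Classical and Quantum Hardware

**Theorem 3.** *The following statements hold already for star networks and $k=5$ equally spaced levels.*

(a) *For infinitely many $n$, the relaxation has a solution although every valid configuration has error $\Omega(n^{1/3}/\log^2n)$.*

(b) *For every fixed $\eta\in(0,1/3)$, it is NP-hard to distinguish feasible instances from those on which every valid configuration has error at least $n^{1/3-\eta}$.*

(c) *For infinitely many $n$, the relaxation has a solution although every valid configuration with $C\le B_C$ has error at least $\sqrt n/16$. This includes every configuration that picks whole trajectories from that solution.*

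*Proof.* It is NP-complete to decide whether a matrix $\boldsymbol X\in\{0,1\}^{s\times s}$ has a vector $\boldsymbol\chi\in\{\pm1\}^s$ with $\boldsymbol X\boldsymbol\chi=0$. This is the 2-2 set splitting problem [21], [23], padded to a square matrix. Call $\boldsymbol X$ *splittable* if such a vector exists.

*Construction.* Let $\boldsymbol H$ be a Hadamard matrix whose order $d\ge2$ is a power of two. Put $\boldsymbol K=\boldsymbol H\otimes\boldsymbol X$ and $N=ds$. The network has $G$ buses, each joined to the reference bus by one line and each hosting $N$ resources. Thus $n=GN$. The levels are $0,1,2,3,4$, so $R=4$, and the horizon is $T=2N$.

At every bus, resource $j\in[N]$ has two trajectories:

- The *low* trajectory always produces $0$.
- The *high* trajectory produces $3$ at timepoint $2u-1$ and $3+K_{u,j}$ at timepoint $2u$, for $u\in[N]$.

Both are valid, and a resource cannot step directly from one to the other. States on these trajectories cost $1$. All other states cost $2$ and are called *expensive*. Set $B_C=nT$ and $B_W=nT\gamma R$, so that $B_W$ never binds.

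Both limits of every line equal $\varphi_t$, and $\tau_t=G\varphi_t$, where

$$
\varphi_{2u-1}=\tfrac32N,\qquad\varphi_{2u}=\tfrac32N+\tfrac12\sum_jK_{u,j}.
$$

Mixing the two trajectories equally solves the relaxation.

*Splittable case.* Suppose that $\boldsymbol X\boldsymbol\chi=0$. The vector $\boldsymbol\varepsilon=(\boldsymbol\chi,-\boldsymbol\chi,\dots,\boldsymbol\chi,-\boldsymbol\chi)\in\{\pm1\}^N$ sums to zero and satisfies $\boldsymbol K\boldsymbol\varepsilon=0$. Running resource $j$ high exactly when $\varepsilon_j=1$ has error zero.

*Unsplittable case.* Now $\|\boldsymbol X\boldsymbol\chi\|\ge1$ for all sign vectors $\boldsymbol\chi$. Since $\boldsymbol K^\intercal\boldsymbol K=d\,\boldsymbol I\otimes\boldsymbol X^\intercal\boldsymbol X$, we have

$$
\|\boldsymbol K\boldsymbol\varepsilon\|\ge d\quad\text{for all }\boldsymbol\varepsilon\in\{\pm1\}^N,\qquad\|\boldsymbol K\|\le s\sqrt d.\tag{5}
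$$

Take a valid configuration with error $D$. It uses expensive states at most $DT$ times. Fix a bus at which they are used only $\beta\le2DN/G$ times.

Set $\varepsilon_{u,j}=1$ if resource $j$ is high at both $2u-1$ and $2u$. Set $\varepsilon_{u,j}=-1$ if it is low at both, and $\varepsilon_{u,j}=0$ otherwise. Let $\beta_u$ count the $j$ with $\varepsilon_{u,j}=0$. Each zero requires an expensive state, so $\sum_u\beta_u\le\beta$.

Consider the change in the output of resource $j$ from $2u-1$ to $2u$, minus $K_{u,j}/2$. This equals $K_{u,j}\varepsilon_{u,j}/2$ if $\varepsilon_{u,j}\ne0$, and has absolute value at most $3/2$ otherwise. By the line limits, its sum over $j$ lies in $[-8D,8D]$. Hence $y_u=\sum_jK_{u,j}\varepsilon_{u,j}$ satisfies $|y_u|\le16D+3\beta_u$, and so

$$
\|\boldsymbol y\|\le16D\sqrt N+3\beta.\tag{6}
$$

We next compare $\boldsymbol y$ with the effect of a fixed sign vector. Let $\varepsilon^0_j$ be the first nonzero value of $u\mapsto\varepsilon_{u,j}$, or $1$ if there is none. Opposite signs are never adjacent in this sequence. So every maximal interval with value $-\varepsilon^0_j$ is directly preceded by a zero. Over all $j$, the differences $\varepsilon_{u,j}-\varepsilon^0_j$ are therefore nonzero on at most $2\beta$ intervals. They are constant on each of these, with absolute value at most $2$.

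Split these intervals into dyadic intervals, which have $h=\lfloor\log N\rfloor+1$ possible lengths. For a dyadic interval $I$, let entry $j$ of $\boldsymbol v_I\in\mathbb R^N$ be the difference for resource $j$ if its splitting uses $I$, and zero otherwise. Then

$$
y_u-(\boldsymbol K\boldsymbol\varepsilon^0)_u=\sum_{I\ni u}(\boldsymbol K\boldsymbol v_I)_u.
$$

The intervals $I$ of one length are disjoint, and their vectors have at most $4\beta$ nonzero entries in total. Their contribution thus has squared norm at most $\sum_I\|\boldsymbol K\boldsymbol v_I\|^2\le16\beta s^2d$. Summing over the $h$ lengths and using (5) and (6) gives

$$
d\le16D\sqrt{ds}+3\beta+4hs\sqrt{d\beta}.\tag{7}
$$

*Choice of parameters.* For (c), take $\boldsymbol X=(1)$, which is unsplittable, and $G=1$. Then $n=d$, and $C\le B_C$ forces $\beta=0$. Inequality (7) gives $D\ge\sqrt n/16$.

For (a) and (b), let $G\ge2$ be a power of two and put $d=G^2$, so that $n=G^3s$. Write $\delta=D/G$. Dividing (7) by $d$ and using $\beta\le2Dds/G$ yields

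$$
1\le16\delta\sqrt s+6\delta s+4hs\sqrt{2\delta s}.
$$

If $\delta\le1/(128h^2s^3)$, the right-hand side is at most $22/128+1/2<1$. Hence

$$
D>\frac{G}{128h^2s^3}.\tag{8}
$$

Taking $\boldsymbol X=(1)$ proves (a).

For (b), let $G$ be the least power of two with $G\ge s^{2/\eta}$. The instance has polynomial size, $h=O(\eta^{-1}\log s)$, and $n^{1/3-\eta}\le G/s^5$. For large $s$, (8) therefore gives $D\ge n^{1/3-\eta}$. ∎

The error of a configuration can be computed in polynomial time. By (b), a polynomial-time algorithm with error below $n^{1/3-\eta}$ on all feasible instances would imply P = NP. A polynomial-time quantum algorithm with this guarantee would imply NP ⊆ BQP.

## VIII. Conclusion

We showed that the best error achievable in polynomial time for multi-objective redispatch grows as $n^{1/3}$, up to lower-order factors and under standard complexity assumptions. Staggered splicing attains this rate for every horizon and every DC network. Equally spaced levels and convex costs allow polylogarithmic error with no loss in weighted cost.

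These guarantees are asymptotic. For the 338 resources in [1], the constant in (4) makes that bound weaker than the trivial one, and practical performance remains to be tested. We also do not minimize the number of overloaded lines when overloads are unavoidable. Finally, our hard instances use time-dependent nonconvex costs. It is open whether time-independent linear costs with free on/off decisions allow polylogarithmic error.

## Appendix A. Minors of the Sensitivity Matrix

*Proof of Lemma 1.* Let $\boldsymbol E$ be the oriented bus–line incidence matrix without the row of the reference bus. It is totally unimodular. Let $\boldsymbol Y$ be the diagonal matrix of susceptances. Injections are mapped to flows by

$$
\boldsymbol\Gamma=\boldsymbol Y\boldsymbol E^\intercal(\boldsymbol E\boldsymbol Y\boldsymbol E^\intercal)^{-1}.
$$

Each column of $\boldsymbol S^\intercal$ is zero or a column of $\boldsymbol\Gamma$, so it suffices to treat $\boldsymbol\Gamma$.

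Let $\boldsymbol\Gamma'$ be the submatrix on lines $l_1,\dots,l_j$ and buses $v_1,\dots,v_j$. Let $\boldsymbol V$ have the shape of $\boldsymbol E$, with ones at the positions $(v_i,l_i)$ and zeros elsewhere. For a variable $\xi$,

$$
\det\bigl((\boldsymbol E+\xi\boldsymbol V)\boldsymbol Y\boldsymbol E^\intercal\bigr)=\det(\boldsymbol I_j+\xi\boldsymbol\Gamma')\,\det(\boldsymbol E\boldsymbol Y\boldsymbol E^\intercal).
$$

By the Cauchy–Binet formula, the left-hand side equals

$$
\sum_{\mathcal T}y_{\mathcal T}\det(\boldsymbol E_{\mathcal T}+\xi\boldsymbol V_{\mathcal T})\det\boldsymbol E_{\mathcal T}.
$$

Here $\mathcal T$ ranges over the sets of lines that give square submatrices, and $y_{\mathcal T}>0$ is the product of their susceptances.

The coefficient of $\xi^j$ in $\det(\boldsymbol E_{\mathcal T}+\xi\boldsymbol V_{\mathcal T})$ is zero or, up to sign, a minor of $\boldsymbol E$. It thus lies in $\{0,\pm1\}$. Comparing the coefficients of $\xi^j$ gives

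$$
|\det\boldsymbol\Gamma'|\,\det(\boldsymbol E\boldsymbol Y\boldsymbol E^\intercal)\le\sum_{\mathcal T}y_{\mathcal T}|\det\boldsymbol E_{\mathcal T}|=\sum_{\mathcal T}y_{\mathcal T}(\det\boldsymbol E_{\mathcal T})^2=\det(\boldsymbol E\boldsymbol Y\boldsymbol E^\intercal).\qquad∎
$$

*Proof of Lemma 2.* Let $s=\lfloor N/\kappa\rfloor$. Repeatedly select the row farthest from the span of the rows already selected. The distances satisfy $d_1\ge d_2\ge\cdots$. If they reach zero within $s+1$ steps, we are done.

Otherwise, the Gram determinant of the first $s+1$ rows is $\prod_{i\le s+1}d_i^2$. By Cauchy–Binet, it is also a sum of $\binom N{s+1}$ squared minors. Hence

$$
d_{s+1}^{2(s+1)}\le\binom N{s+1}\le\Bigl(\frac{eN}{s+1}\Bigr)^{s+1}\le(e\kappa)^{s+1}.
$$

The first $s$ rows therefore have the required property. ∎

## Appendix B. Rounding the Options

*Proof of Lemma 3.* Let $\boldsymbol x^0$ be the initial vector, and let $\boldsymbol A_i$ be row $i$ of $\boldsymbol A$. Put

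$$
h=\log|J|,\qquad\sigma^2=8eqr,\qquad\lambda=\frac1{2\sigma}\sqrt{\frac{\ln(2m)}{h}}.
$$

We move $\boldsymbol x$ in steps and track

$$
\boldsymbol y=\boldsymbol A(\boldsymbol x-\boldsymbol x^0),\qquad\Phi=\sum_{i=1}^m\cosh(\lambda y_i).
$$

Initially $\Phi=m$. An option $j$ is *alive* if $0<x_j<1$. Let $N$ be the current number of alive options. A group with an alive option has at least two, so there are at most $N/2$ such groups. We take steps as long as $N\ge16$.

*Direction.* Restrict each sheet to the alive options in its support, and apply Lemma 2 with $\kappa=8q$. Each option lies in at most $q$ supports, so at most $N/8$ rows are selected in total.

Let $U$ be the space of vectors that are supported on the alive options, sum to zero on every group, and are orthogonal to the selected rows, to $\boldsymbol x$ and to $\sum_i\sinh(\lambda y_i)\boldsymbol A_i$. Then

$$
\dim U\ge N-\frac N2-\frac N8-2\ge\frac N4.
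$$

On the alive options, each $\boldsymbol A_i$ is a combination of selected rows plus at most $r$ residual vectors. These residuals have disjoint supports and squared norms at most $8eq$. So the projection of $\boldsymbol A_i$ onto $U$ has squared norm at most $\sigma^2$. By averaging, any orthonormal basis of $U$ contains a vector $\boldsymbol u$ with

$$
\sum_i\cosh(\lambda y_i)\,(\boldsymbol A_i\boldsymbol u)^2\le\frac{4\sigma^2\Phi}{N}.
$$

*Step.* Replace $\boldsymbol x$ by $\boldsymbol x+\delta\boldsymbol u$, where $\delta\le1/(\lambda\sigma)$ is as large as possible subject to nonnegativity. Then $|\lambda\delta\boldsymbol A_i\boldsymbol u|\le1$ for every $i$. For $|b|\le1$,

$$
\cosh(a+b)\le\cosh a+b\sinh a+b^2\cosh a,
$$

because $e^{|b|}-1-|b|\le b^2$. The linear terms sum to zero by the definition of $U$. So the step multiplies $\Phi$ by at most $\exp(4\lambda^2\sigma^2\delta^2/N)$. Since $\boldsymbol u$ is a unit vector orthogonal to $\boldsymbol x$, the step also increases $\|\boldsymbol x\|^2$ by exactly $\delta^2$.

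*Total change.* Consider the steps with $N\in(N'/2,N']$, where $N'=|J|2^{-i}$ for an integer $i\ge0$. They affect at most $N'/2$ groups, and each group contributes between zero and one to $\|\boldsymbol x\|^2$. These steps therefore satisfy $\sum\delta^2\le N'/2$, and hence $\sum\delta^2/N\le1$. At most $h$ such ranges occur. Throughout the process we thus have

$$
\Phi\le m\exp(4\lambda^2\sigma^2h)=2m^2,
$$

which implies

$$
\|\boldsymbol y\|_\infty\le\frac{\ln(2\Phi)}{\lambda}\le4\sigma\sqrt{h\ln(2m)}\le19\sqrt{qrh\ln(2m)}.
$$

Each step either reduces $N$ or has $\delta=1/(\lambda\sigma)$. Since $\|\boldsymbol x\|^2\le|J|$, there are at most $|J|(1+\lambda^2\sigma^2)=O(|J|\ln(2m))$ steps.

Once $N<16$, at most seven groups remain fractional, and we choose any option in each. All entries of $\boldsymbol A$ lie in $[-1,1]$, so this changes each $y_i$ by at most $14$. ∎
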